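# Longest paths and Hamiltonian cycles in $H$-free graphs: a complete dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Hamiltonian Path, Hamiltonian Cycle, Longest Path, Longest Cycle and Path Cover are polynomial-time solvable on $(P_4+sP_1)$-free graphs for every fixed $s$. This completes the complexity classification of all five problems on $H$-free graphs and solves an open problem of Kern and Paulusma. We also prove that every 1-tough, $250(s+3)$-connected, $(P_4+sP_1)$-free graph is Hamiltonian. In particular, Chvátal's toughness conjecture holds in each of these classes.

## 1. Introduction

A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $+$ for disjoint union.

Kern and Paulusma [11] classified Longest Induced Path and Longest Path Contractibility on $H$-free graphs, and asked for the classification of Longest Path. They observed that even Hamiltonian Path is NP-complete unless $H$ is an induced subgraph of some $P_4+sP_1$. Longest Path is polynomial for $H=P_4$ [8, 14]. This left four infinite families open: $sP_1$, $P_2+sP_1$, $P_3+sP_1$ and $P_4+sP_1$.

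The first family has since been settled. Jedličková and Kratochvíl [9] solved Hamiltonian Path and Hamiltonian Cycle in polynomial time on $sP_1$-free graphs. Fomin, Golovach, Jedličková, Kratochvíl, Sagunov and Simonov [6] gave fixed-parameter algorithms that also find longest paths, longest cycles and minimum path covers. To my knowledge, for general $s$ even Hamiltonian Cycle on $(P_2+sP_1)$-free graphs was open. We settle all remaining cases.

**Theorem 1.** *Let $H$ be a graph. If $H$ is an induced subgraph of $P_4+sP_1$ for some $s$, then Hamiltonian Path, Hamiltonian Cycle, Longest Path, Longest Cycle and Path Cover are polynomial-time solvable on $H$-free graphs. Otherwise all five are NP-complete on $H$-free graphs.*

The hardness half is known. The algorithmic half is new, and also allows vertex weights and prescribed ends (Theorem 3).

A graph is *$t$-tough* if $|S|\ge tc$ whenever $G-S$ has $c\ge2$ components. Hamiltonian graphs are 1-tough. Chvátal [3] conjectured that some constant toughness forces a Hamiltonian cycle. For graphs with at least three vertices, 1-toughness is known to suffice in the following classes:

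- $P_4$-free graphs (Jung [10]);
- $2s$-connected $(P_2+sP_1)$-free graphs (Xu, Li and Zhou [20]);
- $2s$-connected $(P_3+sP_1)$-free graphs (Liu and Tian [12]);
- $(P_4+P_1)$-free graphs (Chen, as reported in [2], improving toughness bounds of 23 [18] and 7 [13]).

**Theorem 2.** *A $250(s+3)$-connected $(P_4+sP_1)$-free graph is Hamiltonian if and only if it is 1-tough. Hence every $125(s+3)$-tough $(P_4+sP_1)$-free graph with at least three vertices is Hamiltonian.*

For $s\ge2$ I know of no earlier toughness bound for these classes. Connectivity linear in $s$ is necessary. Take a triangle with a pendant vertex at each corner, add $s-2$ isolated vertices, and then add $s-1$ universal vertices. The result is $(s-1)$-connected, 1-tough and $(P_4+sP_1)$-free, but not Hamiltonian.

**Outline.** A small separator lets us decrease $s$. In a highly connected graph, a cycle that we cannot extend yields a set $S$ such that $G-S$ has nearly $|S|$ components or more (Section 3). Such a set reduces Hamiltonicity to a bipartite problem (Sections 4 and 5). It also confines the vertex set of a heaviest cycle to a list of polynomial size (Section 6).

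**Credit for ideas.** The recursion on separators follows [6, 9]. Section 3 uses successor sets as in Chvátal and Erdős [4], Pósa rotations [17], and a growing process modelled on Woodall's hopping lemma [19]. Sorting vertices by their neighbours in a successor set also appears in [12].

## 2. Preliminaries

Let $\mathcal G_s$ be the class of $(P_4+sP_1)$-free graphs. Thus $\mathcal G_0$ is the class of *cographs*. A cograph with at least two vertices is the disjoint union or the join of two smaller cographs.

We write $u\sim v$ for adjacency, and $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$. A vertex outside $D$ is *complete* to $D$ if it is adjacent to all of $D$. It is *mixed* on $D$ if it has both a neighbour and a non-neighbour in $D$. Two sets *overlap* if they intersect and neither contains the other.

Let $M$ be a multiset of at most $k$ additional edges on $V(G)$, called *virtual* edges. The edges of $G$ are *real*. An *$M$-cycle* or *$M$-path* is a cycle or path of the multigraph $G+M$ that contains every edge of $M$. Loops and pairs of parallel edges count as cycles. The ends of virtual edges are *terminals*, and $T$ is the set of terminals. Adjacency, components and connectivity always refer to $G$.

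If $M$ is not a linear forest, the only possible $M$-cycle is $M$ itself. We therefore assume that $M$ is a linear forest.

The problem $\mathrm{Cyc}(s,k)$ is: given $G\in\mathcal G_s$, positive integer vertex weights $w$, and $M$ with $|M|\le k$, find a heaviest $M$-cycle or report that none exists.

**Theorem 3.** *For all fixed $s,k\ge0$, $\mathrm{Cyc}(s,k)$ is solvable in polynomial time.*

"Bounded" means bounded in terms of the fixed parameters. To "guess" is to try polynomially many possibilities and discard those that fail. By replacing $w(v_i)$ with $2^nw(v_i)+2^{i-1}$, where $V(G)=\{v_1,\dots,v_n\}$, we assume that **distinct vertex sets have distinct weights**.

**Lemma 1.** *Let $G\in\mathcal G_s$ with $s\ge1$.*

*(a) Let $I$ be independent and $u,v\notin I$. If $N(u)\cap I$ and $N(v)\cap I$ overlap, then $G[I\cup\{u,v\}]$ has an induced $P_4$, and fewer than $s$ vertices of $I$ are adjacent to neither $u$ nor $v$.*

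*(b) Suppose $v\in S$ is mixed on a component of $G-S$ and has a neighbour in another. Then $G-(S\setminus\{v\})$ has an induced $P_4$, and $v$ is complete to all but at most $s+1$ components of $G-S$.*

*(c) Let $J$ be an independent set of size $s+4$, and let $Z(J)$ be the set of vertices with at least two neighbours in $J$. Then $G-Z(J)$ is a cograph.*

*Proof.* (a) Choose $a,b,c\in I$ adjacent to $u$ only, to $v$ only, and to both, respectively. One of $auvb$ and $aucv$ is an induced $P_4$. A vertex of $I$ adjacent to neither $u$ nor $v$ has no neighbour on it.

(b) The first component has an edge $yy'$ with $v\sim y$ and $v\not\sim y'$. If $z$ is a neighbour of $v$ in the second component, then $y'yvz$ is an induced $P_4$. So at most $s-1$ further components contain a non-neighbour of $v$.

(c) The closed neighbourhood of an induced $P_4$ in $G-Z(J)$ would contain at most four vertices of $J$. ∎

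Let $f_G(p)$ be the maximum weight of a union of at most $p$ disjoint paths in $G$.

**Lemma 2.** *Let $G$ be a cograph.*

*(a) $\mathrm{Cyc}(0,k)$ is polynomial for every fixed $k$.*

*(b) Given $p$, a union of paths attaining $f_G(p)$ can be found in polynomial time.*

*(c) Suppose $Q$ is a heaviest path and every path in $G-V(Q)$ has weight at most $\lambda$, where $\lambda\ge0$. Then $f_G(p)\le w(Q)+(p-1)\lambda$ for all $p\ge1$.*

*Proof.* (a) We use the standard clique-width dynamic program [5]. If $M$ is empty, first guess two consecutive edges of the cycle and make them virtual. Take a clique-width expression for $G$ with two ordinary labels and a private label for each terminal.

The *signature* of a linear forest is the multiset of the pairs of labels at the ends of its paths. There are polynomially many signatures. For each subexpression and signature, keep a heaviest linear forest. Unions and relabellings act directly on signatures. Edge insertions are simulated by joining paths one edge at a time. Whether a linear forest forms an $M$-cycle together with $M$ depends only on its final signature.

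(b) If $G=G_1+G_2$, then
$$f_G(p)=\max_{p_1+p_2=p}\big(f_{G_1}(p_1)+f_{G_2}(p_2)\big).$$
If $G$ is the join of $A$ and $B$ with $|A|\ge|B|$, then
$$f_G(p)=w(B)+f_A(p+|B|)\qquad(p\ge1).\tag{1}$$
The upper bound follows by deleting $B$. For the lower bound, an optimal system of at most $p+|B|$ paths in $A$ has at least $|B|$ vertices. Split it into between $|B|$ and $p+|B|$ paths, and link these using all of $B$. The two recurrences give the algorithm.

(c) The recurrences show by induction that $f_G$ is concave. For a join, note that $f_G(1)\ge f_A(1)$, which is at least every increment of $f_A$.

It now suffices to prove the following statement and apply it with $p=1$: if $W$ is the vertex set of an optimal system for $p$, and all paths in $G-W$ weigh at most $\lambda$, then $f_G(p+1)\le f_G(p)+\lambda$.

This is clear for $p=0$ and for a single vertex. For a join, (1) shows that $B\subseteq W$ and that $W\cap A$ is optimal for $p+|B|$, so induction applies. For a union, let $(p_1,p_2)$ be the allocation giving $W$, and let $(q_1,q_2)$ be optimal for $p+1$. Say $q_1>p_1$. Concavity and induction give
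$$f_G(p+1)\le f_G(p)+f_{G_1}(q_1)-f_{G_1}(q_1-1)\le f_G(p)+f_{G_1}(p_1+1)-f_{G_1}(p_1)\le f_G(p)+\lambda.\qquad∎$$

Suppose an $M$-cycle $C$ meets a set $A$. Let $C_A$ consist of the vertices of $C$ in $A$ and the real edges of $C$ inside $A$. Replace every other stretch of $C$ between consecutive vertices of $A$ by one virtual edge, and call the resulting multiset $M_A$. The next lemma is immediate.

**Lemma 3.** *$C_A+M_A$ is an $M_A$-cycle of $G[A]$. Replacing $C_A$ in $C$ by the vertices and real edges of any $M_A$-cycle of $G[A]$ gives an $M$-cycle of $G$.* ∎

**Lemma 4.** *Suppose $\mathrm{Cyc}(s-1,k')$ is polynomial for every fixed $k'$. Then for fixed $k$ and $K$, $\mathrm{Cyc}(s,k)$ is polynomial on graphs that are not $K$-connected.*

*Proof.* If $|V(G)|\le K$, use brute force. Otherwise partition $V(G)$ into $X,A,B$, where $|X|<K$, the sets $A,B$ are nonempty, and no real edge joins them. Then $G[A],G[B]\in\mathcal G_{s-1}$, and every $M$-cycle has $|M_A|,|M_B|\le K+k$.

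Solve the problem on $G[A]$ and on $G[B]$ for every multiset of at most $K+k$ virtual edges. Apply Lemma 3 first to $A$ and then to $B$. It shows that some heaviest $M$-cycle uses one of the computed solutions on each side that it meets. Guess these solutions and the edges incident with $X$. ∎

## 3. Cycles that cannot be extended

From now on $s\ge1$. Put $m=250(s+3)$. A vertex set is *rich* if at least $m$ non-terminals are complete to it.

Let $C$ be an $M$-cycle, and let $S$ be nonempty with $T\subseteq S\subseteq V(C)$. A *pass* is a component of $C-S$. The *defect* of $(C,S)$ is $|S|$ minus the number of components of $G-S$ that meet $C$. If the component $D$ contains $p_D$ passes, then the defect equals
$$\#\{\text{edges of }C\text{ inside }S\}+\sum_{D:\,p_D\ge1}(p_D-1).\tag{2}$$

**Lemma 5.** *Let $G\in\mathcal G_s$, let $C$ be an $M$-cycle, and let $\Omega$ be a component of $G-V(C)$ with $|N(\Omega)\setminus T|\ge m$. In polynomial time one can find either an $M$-cycle whose vertex set properly contains $V(C)$, or a set $S$ with the following properties.*

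*(i) $T\cup N(\Omega)\subseteq S\subseteq V(C)$, the graph $G-S$ is a cograph, and $(C,S)$ has defect at most $3k$.*

*(ii) Suppose $\Omega$ is rich. For every path $P$ in $\Omega$ and every pass $Q$ whose two neighbours on $C$ are non-terminals, there is an $M$-cycle with vertex set $(V(C)\setminus V(Q))\cup V(P)$.*

*Proof.* Call an $M$-path *augmenting* if it covers $V(C)$, avoids $\Omega$, and has both ends in $N(\Omega)$. Closing such a path through $\Omega$ gives the first outcome. Every construction of an augmenting path below can be searched for in polynomial time, so we assume that none succeeds.

Orient $C$. Write $x^+$ and $x^-$ for the successor and predecessor of $x$, and $C[a,b]$ for the forward subpath from $a$ to $b$. Edges at non-terminals are real. For distinct $a,b,c\in N(\Omega)\setminus T$ and $\sigma\in\{+,-\}$ we have:

* **(F1)** $a^\sigma\notin N(\Omega)$.
* **(F2)** $a^\sigma$ and $b^\sigma$ are non-adjacent and have no common neighbour outside $C$.
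* **(F3)** If $a,b,c$ occur in this cyclic order and $a^-\sim b^+$, then $c^+$ is adjacent to neither $a$ nor $b$.

Indeed, if (F1) fails, then $C-aa^\sigma$ is augmenting. If (F2) fails, delete $aa^\sigma$ and $bb^\sigma$ and link $a^\sigma$ to $b^\sigma$. A common neighbour used for this lies outside $\Omega$ by (F1). For (F3), $C[c^+,a^-]$ followed by $C[b^+,c]$ is a path from $c^+$ to $c$. An edge from $c^+$ to $a$ or $b$ would join it to $C[a,b]$, giving an augmenting path.

If $\Omega$ is rich, let $X$ be the set of non-terminals complete to $\Omega$. Otherwise let $X=N(\Omega)\setminus T$. In both cases $|X|\ge m$.

A *key* for a vertex $u\notin X$ is one of the following:

- a singleton $\{x\}\subseteq X$ with $u\sim x^+$ and $u\sim x^-$;
- a pair $\{x,y\}\subseteq X$ such that, for some sign $\sigma$, we have $u\sim x^\sigma$, $u\sim y^\sigma$, $x\sim y^\sigma$ and $y\sim x^\sigma$.

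Let $Z$ consist of $X$ and all non-terminals with three pairwise disjoint keys. A vertex with three disjoint keys has two neighbours in $X^+$ or in $X^-$. So $Z\subseteq V(C)$ by (F2).

We also have $N(\Omega)\subseteq Z\cup T$. To see this, let $y\in N(\Omega)\setminus(X\cup T)$. Then $y$ is mixed on $\Omega$, so $\Omega$ has an edge $hh'$ with $y\sim h$ and $y\not\sim h'$. The path $h'hyy^\sigma$ is induced. By (F1) and (F2), $y$ is therefore adjacent to all but at most $s-1$ vertices of $X^\sigma$, for each $\sigma$. So $y$ has at least three singleton keys.

**Claim 1.** *$G-Z-T$ is a cograph.*

Suppose it contains an induced four-vertex path $\Pi$. The set $X^+$ is independent and has no neighbour in $\Omega$, so $\Pi\not\subseteq\Omega$. As $\Omega$ is a component of $G-Z-T$, the path $\Pi$ has no vertex or neighbour in $\Omega$.

Discard the following vertices from $X$:

- for each $u\in\Pi$, the union of a maximal family of disjoint keys for $u$ (at most 16 vertices in all);
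- each $x$ with $x^+$ or $x^-$ on $\Pi$ (at most 8);
- each remaining $x$ for which $x^+$ or $x^-$ has no neighbour on $\Pi$ (at most $2s-2$).

For every remaining $x$ there are $u,u'\in\Pi$ with $u\sim x^+$ and $u'\sim x^-$. Here $u\ne u'$, because $\{x\}$ is not a key. One of the twelve pairs $(u,u')$ therefore serves a set $X_1$ of size
$$\ell\ge(m-2s-22)/12\ge20s+52.$$
Since $X_1$ contains no key for $u$ or $u'$, we have:

* **(A)** $u\sim x^+$ and $u\not\sim x^-$ for all $x\in X_1$.
* **(B)** For distinct $x,y\in X_1$ and either sign $\sigma$, at most one of $x\sim y^\sigma$ and $y\sim x^\sigma$ holds.

Call $(a,b)\in X_1^2$ a *link* if $a^-$ is equal or adjacent to $b^+$. We show that there are at most $(s+3)\ell$ links.

For $a\ne b$, let $L(a,b)$ be the set of vertices of $X_1$ in the interior of $C[b,a]$. A link is *long* if $a\ne b$ and $|L(a,b)|\ge s$. At most $(s+1)\ell$ links are not long. For a long link $(a,b)$ we have $a^-\sim b^+$, so (F3) gives
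$$c^+\not\sim a\quad\text{and}\quad c^+\not\sim b\qquad\text{for all }c\in L(a,b).\tag{3}$$
It follows that $a\sim b^+$ or $b\sim a^+$. Otherwise a shortest $a^+$–$b^+$ path in $G[\Omega\cup\{a,b,a^+,b^+\}]$ would have at least four vertices, and none of the vertices $c^+$ in (3) would have a neighbour on it. That would give an induced $P_4+sP_1$.

Given two long links $(a,b)$ and $(a,b')$, we may name them so that $b\in L(a,b')$. Then $a\not\sim b^+$ by (3). So for each $a$, at most one long link $(a,b)$ has $a\sim b^+$. In the same way, for each $b$, at most one long link $(a,b)$ has $b\sim a^+$. Hence there are at most $2\ell$ long links, which proves the bound.

Let $X_2$ be the set of $b\in X_1$ that are the second entry of at most $2s+6$ links. Then $|X_2|\ge\ell/2$. By (B), at most one vertex of $X_2$ is complete to $X_2^+$. Delete it, if it exists, to obtain $X_3$. By (B) again, some $x\in X_3$ satisfies $x\not\sim v^-$ for at least $(|X_3|-1)/2\ge\ell/4-1$ vertices $v\in X_3$.

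Choose $y\in X_2$ with $x\not\sim y^+$, and a neighbour $h\in\Omega$ of $x$. If $u\sim x$, then $hxuy^+$ is an induced $P_4$. If $u\not\sim x$, then $xx^+uy^+$ is an induced $P_4$. Among the vertices $v$ above, discard those for which $(v,x)$ or $(v,y)$ is a link. At least
$$\ell/4-1-(4s+12)\ge s$$
remain. By (A), (F1) and (F2), their predecessors form an independent set with no vertex or neighbour on this $P_4$. This contradiction proves Claim 1.

For $Z\subseteq S\subseteq V(C)\setminus T$, an *$S$-route* is an $M$-path $R$ such that:

- $R$ avoids $\Omega$, contains $S$, and has both ends in $S$;
- every edge of $R$ incident with $S\cup T$ is an edge of $C$.

Call $S$ *absorbing* if every $S$-route can be transformed into an $M$-path with the same vertex set and both ends in $X$. The transformations below are explicit and take polynomial time in total. So for absorbing $S$, an $S$-route that covers $V(C)$ yields an augmenting path.

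**Claim 2.** *$Z$ is absorbing.*

Let $R$ be a $Z$-route from $r$ to $u$. Every $x\in X\setminus\{r,u\}$ has both of its $C$-edges in $R$. If $u\notin X$, choose a key for $u$ that avoids $r$.

Suppose that, for some $x$ in the key, a neighbour $x^\sigma$ of $u$ precedes $x$ on $R$. We rotate:
$$r\cdots x^\sigma x\cdots u\quad\longmapsto\quad r\cdots x^\sigma u\cdots x.$$
This always applies to a singleton key. If it does not apply, the key is a pair $\{x,y\}$, and after naming its elements suitably we use
$$r\cdots x\,x^\sigma\cdots y\,y^\sigma\cdots u\quad\longmapsto\quad r\cdots x\,y^\sigma\cdots u\,x^\sigma\cdots y.$$

In both cases the new end lies in $X$, and only real edges at vertices of the key were deleted. By (F1), the other vertices of $X$ lose no edge. If $r\notin X$, treat $r$ in the same way. Use a key disjoint from the first key, or a key avoiding $u$ if $u\in X$. One exists because $r$ has three disjoint keys. This proves Claim 2.

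**Claim 3.** *Let $S$ be absorbing and let $D$ be a component of $G-S-T$. Suppose $C$ meets $D$ in $p$ maximal subpaths and has $d$ edges between $D$ and $T$. If $p\ge d+2$, then $S\cup B$ is absorbing for some nonempty $B\subseteq D$.*

By Claim 1, $D$ is the join of two nonempty sets $A$ and $B$. Call a vertex of $D\cap V(C)$ an *entry* if its predecessor is in $S$, and an *exit* if its successor is in $S$. At least two of the $p$ subpaths, say $Q$ and $Q'$, run from an entry to an exit.

If two entries were adjacent, or had a common neighbour in $D\setminus V(C)$, the construction for (F2) would give an $S$-route covering $V(C)$. So all entries lie on one side, say $A$, and $B\subseteq V(C)$. Likewise all exits lie on one side.

Suppose the exits lie in $B$. Then $Q'$ has an edge between $A$ and $B$. Remove $Q$ from $C$ and insert it into that edge. This is possible because $Q$ has one end on each side. The result is an $S$-route covering $V(C)$, which we have excluded.

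Hence every edge of $C$ between $D$ and $S$ has its $D$-end in $A$. There are $2p-d\ge d+4$ such edges.

Now let $R$ be an $M$-path that satisfies the definition of an $S$-route, except that its ends may lie in $S\cup B$. Every $(S\cup B)$-route is such a path. Suppose $R$ has an end $b\in B$, and orient $R$ towards $b$.

At most one end of $R$ lies in $S$, so $R$ contains at least $d+3$ edges between $D$ and $S$. It contains at most $d$ edges between $D$ and $T$. A path enters $D$ at most once more than it leaves $D$. So some edge $qy$ with $q\in A$ and $y\in S$ leaves $D$. Since $q\sim b$, we can rotate:
$$r\cdots q\,y\cdots b\quad\longmapsto\quad r\cdots q\,b\cdots y.$$
The deleted edge is real and the new edge lies inside $D$. So the new path satisfies the same conditions, and the end $b$ has been replaced by $y\in S$. At most two rotations give an $S$-route. This proves Claim 3.

Start from $Z$ and apply Claim 3 as long as possible. We obtain an absorbing set $S_0$ such that every component of $G-S_0-T$ has $p\le d+1$. Put $S=S_0\cup T$.

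No edge of $C$ lies inside $S_0$, since deleting it would give an $S_0$-route covering $V(C)$. By (2), the defect is therefore at most the number of edges of $C$ incident with $T$, which is at most $3k$. This proves (i).

For (ii), $C-V(Q)$ is an $S_0$-route. Move its ends into $X$, which is complete to $\Omega$, and close it through $P$. ∎

**Remark.** Suppose $G$ is $K$-connected with $K\ge m+2k$, and $\Omega$ is any component of $G-V(C)$. If $N(\Omega)=V(C)$, then $C$ extends at any real edge. Otherwise $N(\Omega)$ is a separator, so Lemma 5 applies, and any set $S$ that it returns has $|S|\ge K$.

**Proof of Theorem 2.** The case $s=0$ is Jung's theorem [10]. Let $s\ge1$ and $M=\emptyset$. If a longest cycle $C$ is not spanning, Lemma 5 gives a set $S$ of defect zero. Then $G-S$ has $|S|$ components that meet $C$, and the further component $\Omega$. So $G$ is not 1-tough. The second statement follows because a non-complete $t$-tough graph is $2t$-connected. ∎

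We need one more fact about cycles of small defect. Call $v\in S$ *lazy* if it has neighbours in at most one component of $G-S$. Call an edge from $v\in S$ to a component $D$ *mixed* if $v$ is mixed on $D$.

**Lemma 6.** *Let $G\in\mathcal G_s$, let $|S|\ge2$, and let $(C,S)$ have defect at most $b$. Then at most $2b$ vertices of $S$ are lazy. Moreover, some $M$-cycle with the same vertex set and the same passes as $C$ has at most $6b+8s+4$ mixed edges.*

*Proof.* A lazy vertex is incident with an edge of $C$ inside $S$, or lies between two passes in the same component. So (2) gives the first bound.

Choose a cycle with the same vertex set and passes that has the fewest mixed edges, and orient it. Suppose more than $3b+4s+2$ mixed edges are directed out of $S$. Discard at most $2b$ with lazy tails. Discard at most $b$ more so that the heads lie in distinct components. There remain at least $4s+3$ edges $v_iq_i$, with $q_i\in D_i$.

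By Lemma 1(b), each $v_i$ fails to be complete to at most $s$ of the other components $D_j$. A digraph of maximum outdegree at most $s$ has a $(2s+1)$-colourable underlying graph. So there are three indices, say $1,2,3$ in cyclic order, such that $v_i$ is complete to $D_j$ whenever $i\ne j$.

Replace $v_1q_1,v_2q_2,v_3q_3$ by $v_1q_2,v_2q_3,v_3q_1$. This gives a single $M$-cycle with the same passes and fewer mixed edges, a contradiction. The same argument applies to the reverse orientation. ∎

## 4. A bipartite problem

The *cut-rank* $\rho(Y)$ of a vertex set $Y$ is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $Y$ and its complement. A set $W$ is *well-linked* if $\rho(Y)\ge\min(|W\cap Y|,|W\setminus Y|)$ for every $Y$. Subsets of well-linked sets are well-linked. We use two published results.

* A graph with no well-linked set of size $\omega$ has rank-width at most $\omega$. For graphs of bounded rank-width, a clique-width expression with boundedly many labels can be computed in polynomial time (Oum and Seymour [16]).
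* Given such an expression, a Hamiltonian cycle can be found in polynomial time, if one exists (Espelage, Gurski and Wanke [5]).

**Lemma 7.** *Fix $r\ge1$ and $k$. Let $\mathcal B$ be a bipartite graph with parts $S$ (connectors) and $I$ (items). Suppose that*
$$|I\setminus(N(u)\cup N(v))|\le r\quad\text{whenever }u,v\in S\text{ have overlapping neighbourhoods}.\tag{4}$$
*Let $M$ consist of at most $k$ virtual edges on $S$. Then a spanning $M$-cycle can be found in polynomial time, if one exists.*

*Proof.* Put $t=4000(r+k)$. Test by brute force whether some $t$ connectors have pairwise overlapping neighbourhoods.

**Case 1: no such $t$ connectors exist.** We show that $\mathcal B$ has bounded rank-width. This suffices: subdividing each virtual edge once raises the rank-width by at most $k$ and turns the problem into Hamiltonian Cycle.

Put $\rho_0=(r+1)t$. For a connector $u$, let $Y_u$ consist of $N(u)$ and all connectors whose neighbourhood is contained in or overlaps $N(u)$. We claim that $\rho(Y_u)\le\rho_0$.

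A connector outside $Y_u$ is adjacent to all or none of $N(u)$, so these connectors contribute rank at most one. A connector in $Y_u$ has a trace on $I\setminus N(u)$ that is empty or omits some number $j\le r$ of items. If $|I\setminus N(u)|>2r$, distinct traces with the same $j$ overlap, so there are at most $(r+1)(t-1)$ nonempty traces. Otherwise the traces have rank at most $2r$. The claim follows.

Put $q=2\rho_0+1$. We next prove:

> $(*)$ For every set $W$ of items whose size is large enough in terms of $r$ and $t$, some set $Y$ has $\rho(Y)\le\rho_0$ and $|W\cap Y|,|W\setminus Y|\ge q$.

Suppose no $Y_u$ works. Then every connector is *light*, with fewer than $q$ neighbours in $W$, or *heavy*, with fewer than $q$ non-neighbours in $W$.

By (4), no two light neighbourhoods overlap. So the maximal nonempty light neighbourhoods, together with the uncovered single items, partition $I$ into *blocks*. Each block has fewer than $q$ vertices of $W$.

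Heavy neighbourhoods pairwise intersect, so there are fewer than $t$ distinct inclusion-minimal ones, say $N_1,N_2,\dots$. Let $I_0$ be their intersection, with $I_0=I$ if there are none. Then $|W\setminus I_0|<tq$.

A block that meets both $I_0$ and $I\setminus N_j$ is a light neighbourhood that overlaps $N_j$. By (4) it contains all but at most $r$ items of $I\setminus N_j$. So there are at most $r+1$ such blocks for each $j$. Hence all but at most $t(r+2)q$ vertices of $W$ lie in blocks contained in $I_0$.

Take a union $L$ of blocks contained in $I_0$ with $q\le|L\cap W|<2q$. Let $Y$ consist of $L$ and the light connectors whose neighbourhoods lie in $L$. The edges leaving $Y$ are exactly all pairs of an item of $L$ and a heavy connector. So $\rho(Y)\le1$, which proves $(*)$.

By $(*)$, a well-linked set contains boundedly many items. Suppose it contains very many connectors. By Ramsey's theorem and the assumption of Case 1, many of them have neighbourhoods of one of three kinds.

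* *All equal.* Take four of them. A set consisting of two of these has cut-rank at most one, a contradiction.
* *Strictly nested.* Take $2q$ of them, and let $u$ be the $q$-th smallest. Then $Y_u$ splits them equally, a contradiction.
* *Nonempty and pairwise disjoint.* Choose one neighbour of each, forming an induced matching. Apply $(*)$ to the chosen items. At most $\rho_0$ matching edges cross the resulting cut. So each side contains at least $q-\rho_0>\rho_0$ of the connectors, a contradiction.

Thus well-linked sets have bounded size, as required.

**Case 2: a set $U$ of $t$ such connectors exists.** By (4), the number of items with more than $t/20$ non-neighbours in $U$ is at most
$$r\binom t2\Big/\binom{t/20}2\le800r.$$
Guess the two cycle edges at each such item. Delete the item and replace the two edges by a virtual edge. Deleting items preserves (4). Then remove from the set $U$ all terminals, of which there are at most $2k+1600r\le t/2$. Now $|U|\ge t/2$, and every item is adjacent to at least $0.9|U|$ vertices of $U$.

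A *cover* is a multiset $F$ of real edges such that every vertex has degree two in $F+M$. A doubled edge counts as a cycle. By bipartite matching, find a cover or conclude that there is no solution. We show how to reduce the number of cycles of $F+M$ whenever it exceeds one and a solution exists.

For $e\in F$, let $v_e$ and $i_e$ be its connector and its item. Write $e\to f$ if $v_e\sim i_f$. To *switch* along a directed cycle of this relation is to replace each of its members $e$ by $v_ei_f$, where $f$ is the next member. The result is again a cover.

If $e\to f\to e$ with $e$ and $f$ on different cycles of $F+M$, switching merges these cycles. Assume there is no such pair.

Let $E$ consist of the $2|U|$ edges of $F$ at $U$. For a connector $v$, let $\mu(v)$ be the fraction of $f\in E$ with $v\sim i_f$. For every $e\in F$, at least $0.9|E|$ edges $f\in E$ satisfy $f\to e$. By averaging, some $e_0\in E$ has $\mu(v_{e_0})\ge0.9$. So the cycle $\Gamma$ containing $e_0$ contains at least $0.8|E|$ edges of $E$.

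Call $v$ *low* if $\mu(v)\le0.3$. If $e\notin\Gamma$, then at least $0.7|E|$ edges $f\in E$ lie on $\Gamma$ and satisfy $f\to e$. So $v_e$ is low. If $N(u)$ and $N(v)$ overlap, then (4) gives
$$\mu(u)+\mu(v)\ge1-2r/|E|>0.99.\tag{5}$$

Suppose that $e\notin\Gamma$, $e'\in\Gamma$, $e\to e'$, and $N(v_e)$ overlaps $N(v_{e'})$. Then $\mu(v_{e'})>0.69$. Orient $\Gamma$ so that $e'$ runs from its connector to its item. At least $0.7|U|$ vertices of $U$ lie on $\Gamma$ and are adjacent to $i_e$. The edges of $\Gamma$ entering them number at least $0.35|E|$. So one of these edges $f$ satisfies $e'\to f\to e$.

Switch along $e,e',f$. By the choice of orientation, the new edge $v_{e'}i_f$ joins the two paths of $\Gamma-e'-f$ into one path from $i_{e'}$ to $v_f$. The other two new edges join this path to the rest of the cycle that contained $e$. Again two cycles merge.

It remains to show that if neither move is available and $F+M$ is disconnected, then there is no solution. Suppose $F^*$ is a cover with $F^*+M$ connected. Since $F$ and $F^*$ have the same degrees, there is a permutation $\pi$ of $F$ with $F^*=\{v_ei_{\pi(e)}:e\in F\}$. Some edge of $F^*$ leaves $V(\Gamma)$. So the relation $\to$ has a directed cycle with members both on and off $\Gamma$. Let $\Lambda$ be a shortest one.

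All connectors of $\Lambda$ are low. Indeed, suppose $e\notin\Gamma$ is followed on $\Lambda$ by $e_1,\dots,e_h\in\Gamma$. If $e\to e_j$, then $N(v_e)$ and $N(v_{e_j})$ intersect. They do not overlap, and $i_e\notin N(v_{e_j})$, since neither move is available. So $N(v_{e_j})\subseteq N(v_e)$. This makes $v_{e_j}$ low and gives $e\to e_{j+1}$ when $j<h$. Induction on $j$ proves the assertion.

By (5), no two neighbourhoods of connectors of $\Lambda$ overlap. Choose $e$ on $\Lambda$ with $|N(v_e)|$ minimum, and let $f$ and $g$ be its predecessor and successor. The set $N(v_e)$ meets both $N(v_f)$ and $N(v_g)$, so it is contained in both. Hence $g\to e$ and $f\to g$. The first relation shows that $e$ and $g$ lie on the same cycle of $F+M$. The second then lets us omit $e$ from $\Lambda$, contradicting its minimality. ∎

## 5. Spanning cycles

For the rest of the paper, put $K=3m+k(2s+11)$.

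**Lemma 8.** *Suppose $\mathrm{Cyc}(s-1,k')$ is polynomial for every fixed $k'$. Then a spanning $M$-cycle of $G\in\mathcal G_s$ can be found in polynomial time, if one exists.*

*Proof.* By Lemma 4 we may assume that $G$ is $K$-connected.

First find some $M$-cycle. If $M$ is empty, take any cycle. Otherwise join the paths of $M$ cyclically, each time by a shortest path whose interior avoids the terminals and all vertices used so far. Induced paths have at most $2s+3$ vertices. So fewer than $K$ vertices are ever used, and all these paths exist.

Apply Lemma 5 and the remark after it repeatedly. We obtain a spanning $M$-cycle, or a set $S\supseteq T$ with $|S|\ge K$ such that $G-S$ is a cograph with at least $|S|-3k$ components.

In the second case, suppose a spanning $M$-cycle $C$ exists. It meets every component, so $(C,S)$ has defect at most $3k$. By Lemma 6 we may assume that $C$ has boundedly many mixed edges. Let $\Sigma$ be the union of the components that contain at least two passes or an end of a mixed edge of $C$. By (2), $\Sigma$ contains boundedly many components and passes, and $C$ has boundedly many edges inside $S$.

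Guess $\Sigma$, the multiset $M_\Sigma$, the edges of $C$ between $\Sigma$ and $S$, and the real edges of $C$ inside $S$. If $\Sigma\ne\emptyset$, compute a spanning $M_\Sigma$-cycle of $G[\Sigma]$ by Lemma 2(a). By Lemma 3 we may assume that $C$ uses its real edges.

Replace each pass in $\Sigma$, together with its two attaching edges, by a virtual edge. Also make the guessed edges inside $S$ virtual. Together with $M$, this gives a bounded multiset $M'$ on $S$.

Each remaining component of $G-S$ must have a Hamiltonian path, which we find by Lemma 2(b). Form a bipartite graph $\mathcal B$ with connector set $S$ and these components as items. Join $v$ to $D$ when $v$ is complete to $D$. For the correct guess, $C$ gives a spanning $M'$-cycle of $\mathcal B$. Conversely, every such cycle expands to a spanning $M$-cycle of $G$.

Finally, $\mathcal B$ satisfies (4) with $r=s+1$. Suppose $u$ and $v$ have overlapping neighbourhoods in $\mathcal B$. If one of them is mixed on an item, use Lemma 1(b). Otherwise choose one vertex from each item and use Lemma 1(a). Lemma 7 now completes the algorithm. ∎

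## 6. Heaviest cycles

**Lemma 9.** *Let $G\in\mathcal G_s$ be $K$-connected. In polynomial time one can compute a list of vertex sets that includes the vertex set of a heaviest $M$-cycle.*

*Proof.* Put $V(G)$ on the list. Let $C$ be a heaviest $M$-cycle, and suppose it is not spanning. We show that $V(C)$ can be computed from boundedly many guessed vertices and one guessed integer.

Let $\lambda$ be the largest weight of a path in a rich component of $G-V(C)$, and let $\Omega$ be a component attaining it. If there is no rich component, put $\lambda=0$ and choose any component $\Omega$.

Since $C$ cannot be extended, Lemma 5 gives a set $S$ with $|S|\ge K$ and defect at most $3k$. So $G-S$ has at least $s+4$ components. By Lemma 5(ii) and optimality, every pass has weight at least $\lambda$, except possibly the at most $2k$ passes next to terminals. Replace $C$ by the cycle from Lemma 6, which has the same vertex set and passes.

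**Step 1: almost all components of $G-S$ are rich.** Suppose $D$ is not rich. It has at least $K$ neighbours. At most $2k$ are terminals, at most $6k$ are lazy, and fewer than $m$ of the others are complete to $D$. So we can choose $2m$ non-terminal, non-lazy vertices that are mixed on $D$.

By Lemma 1(b), each of them is complete to all but at most $s+1$ components. For any non-rich component, more than $m$ of them fail to be complete to it. Hence there are at most $2(s+1)$ non-rich components.

**Step 2: bounds for ordinary components.** Call a component of $G-S$ *exceptional* if it is not rich, contains at least two passes, contains a pass of weight less than $\lambda$, or contains an end of a mixed edge of $C$. Call the other components *ordinary*. Let $\Sigma$ be the union of the exceptional components. It contains boundedly many components and passes.

Let $D$ be ordinary. Every component of $D-V(C)$ is a rich component of $G-V(C)$. So every path in $D-V(C)$ has weight at most $\lambda$. If $C$ misses $D$, then
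$$f_D(p)\le p\lambda\qquad(p\ge0).\tag{6}$$
Otherwise $D$ contains one pass $Q_D$. Both neighbours of $Q_D$ on $C$ are complete to $D$, so $Q_D$ is a heaviest path in $D$. Lemma 2(c), together with $w(Q_D)\ge\lambda$ for the case $p=0$, gives
$$f_D(p)\le w(Q_D)+(p-1)\lambda\qquad(p\ge0).\tag{7}$$

**Step 3: guessing $\Sigma$ and $V(C)\cap\Sigma$.** Let $J$ consist of $s+4$ vertices from distinct components of $G-S$. Then $Z(J)\subseteq S$. Let $Z'$ consist of the lazy vertices, the vertices of $S$ whose predecessor or successor on $C$ lies in $S\cup\Sigma$, and one arbitrary vertex of $S$. The size of $Z'$ is bounded, so we can guess $Z=Z(J)\cup Z'$. By Lemma 1(c), $G-Z$ is a cograph.

We claim that each component $D$ of $G-S$ is a component of $G-Z-N(q)$ for some vertex $q$. Vertices of $S\setminus Z$ are not lazy. Since $G-Z$ has no induced $P_4$, Lemma 1(b) shows that they are not mixed on any component of $G-S$.

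Let $I$ contain one vertex from each component. By Lemma 1(a), the sets $N(v)\cap I$ with $v\in N(D)\setminus Z$ form a chain. Each has at least two elements, so the smallest contains a vertex $q\notin D$. If the chain is empty, take any $q\in I\setminus D$. Then $N(D)\subseteq Z\cup N(q)$ and $N(q)\cap D=\emptyset$, which proves the claim.

We can therefore guess $\Sigma$. If $C$ meets $\Sigma$, we also guess $M_\Sigma$. By Lemma 3 and the distinctness of weights, $V(C)\cap\Sigma$ is the vertex set of a heaviest $M_\Sigma$-cycle in the cograph $G[\Sigma]$. Lemma 2(a) computes it.

**Step 4: computing the rest.** Put $Y=V(G)\setminus(Z\cup\Sigma)$ and $S'=S\setminus Z$. Let $h$ be the number of ordinary components that meet $C$. The restriction $F$ of $C$ to $Y$ is a linear forest of real edges. Every vertex of $S'$ joins two passes in $F$, so $F$ has $p=h-|S'|$ paths.

Let $F'$ be any union of at most $p$ disjoint paths in $G[Y]$. Then $F'-S'$ has at most $h$ paths. Say $p'_D$ of them lie in the ordinary component $D$. By (6) and (7),
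$$w(F')\le w(S')+\sum_{\substack{D\text{ ordinary}\\ D\text{ meets }C}}w(Q_D)+\Big(\sum_Dp'_D-h\Big)\lambda\le w(F).$$
So $F$ attains $f_{G[Y]}(p)$. The graph $G[Y]$ is a cograph, and distinct sets have distinct weights. Hence, after guessing $p$, Lemma 2(b) computes $V(F)$.

Finally, $V(C)=Z\cup(V(C)\cap\Sigma)\cup V(F)$. We list the set obtained in this way from each guess. ∎

**Proof of Theorem 3.** We use induction on $s$, for all $k$ simultaneously. Lemma 2(a) is the case $s=0$. Let $s\ge1$. If $G$ is not $K$-connected, use Lemma 4. Otherwise compute the list of Lemma 9. For each listed set $W\supseteq T$, use Lemma 8 to search for a spanning $M$-cycle of $G[W]$. Return the heaviest cycle found. ∎

**Proof of Theorem 1.** Suppose $H$ is an induced subgraph of $P_4+sP_1$. Then every $H$-free graph lies in $\mathcal G_s$. Theorem 3 with $M=\emptyset$ finds a longest cycle. With $M=\{uv\}$ it finds a longest $u$–$v$ path, and we try all pairs. This also solves both Hamiltonicity problems.

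A graph can be covered by at most $p$ disjoint paths if and only if adding $p-1$ universal vertices gives a graph with a Hamiltonian path. The class $\mathcal G_s$ is closed under adding universal vertices, so Path Cover is polynomial too.

For the other graphs $H$ we recall the known hardness argument, as in [11]. Hamiltonian Path and Hamiltonian Cycle are NP-complete on bipartite graphs and on split graphs [15]. This covers every $H$ that contains a cycle or an induced $2P_2$.

Both problems are also NP-complete on claw-free graphs. For paths this follows from [1]. For cycles, replace each vertex of a cubic graph by a triangle and use [7]. This covers every forest $H$ with a vertex of degree at least three.

Every remaining $H$ is a $2P_2$-free linear forest, and hence an induced subgraph of some $P_4+sP_1$. The other three problems lie in NP and each generalizes one of the two Hamiltonicity problems. ∎

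The degree of the polynomial in Theorem 3 depends on $s$. We leave open whether these problems are fixed-parameter tractable in $s$, as they are for $sP_1$-free graphs [6].
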